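\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\def\e{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Critical slowing down for FSDE]{Exact dynamic critical exponents for fractional stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the fractional stochastic differential equation (FSDE) of Li, Liu and Lu relaxes at a phase transition. The force is nonlinear, Lipschitz and of finite range, and the Gibbs measure is the critical planar Ising model written in continuous variables. When the order $\alpha$ of the Caputo derivative is below an absolute constant, the largest time correlation in a box of side $L$ is of order $\min\{1,L^{7/4}t^{-\alpha}\}$. The dynamic critical exponent is therefore exactly $z=7/(4\alpha)$, the value $(2-\eta)/\alpha$ predicted by the renormalization group. Local correlations decay like $t^{-\alpha/7}$. Far from equilibrium a second exponent appears: for ordered initial data, the total variation distance to the Gibbs measure is of order $\min\{1,L^{15/8}t^{-\alpha}\}$. We also find the relaxation time in dimensions five and higher. A restriction on $\alpha$ is necessary, as we show that $z=7/(4\alpha)$ is false for $\alpha>7/8$.
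\end{abstract}

\maketitle

\section{Introduction}

When the heat bath of a system has long memory, the friction is a convolution of the velocity with a kernel $\gamma$. The fluctuation-dissipation theorem \cite{kubo} then requires the random force to have covariance $\gamma$. For the kernel
\[
\gamma(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad 0<\alpha<1,
\]
which describes subdiffusion in proteins \cite{kx}, Li, Liu and Lu \cite{lll} proposed the over-damped model
\begin{gather}\label{eq:formal}
D_c^{\alpha}x=-\nabla V(x)+C_H\dot B_H,\qquad \alpha=2-2H.
\end{gather}
Here $D_c^\alpha$ is the Caputo derivative and $B_H$ is a fractional Brownian motion. They proved algebraic convergence to the Gibbs measure $\mu\propto e^{-V}$ for linear forces. They left nonlinear forces open, and suggested a Markovian embedding by Ornstein--Uhlenbeck modes. Strongly convex potentials were later studied in \cite{ll}, and invariant measures of the model with inertia in \cite{ghmn,hmn}.

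The nonlinearity matters most for a large system at a phase transition. There the relaxation time in a box of side $L$ grows like $L^z$, and the basic problem is to find the dynamic critical exponent $z$ \cite{hh}. Without memory, $z$ is not expected to be a function of the static exponents. For the planar Ising model, simulations give $z\approx2.17$ \cite{nb}. Lubetzky and Sly \cite{ls} proved that $z$ is finite, and Masaoka, Soejima and Watanabe \cite{msw} proved that $z\ge2$. In dimensions five and higher, polynomial bounds are due to Bauerschmidt and Dagallier \cite{bd}.

With memory, the picture is expected to change. Bonart, Cugliandolo and Gambassi \cite{bcg} studied \eqref{eq:formal} for the Ginzburg--Landau energy by the perturbative renormalization group. Their analysis predicts that, for $\alpha$ below a threshold,
\begin{gather}\label{eq:prediction}
z=\frac{2-\eta}{\alpha},
\end{gather}
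where $\eta$ is the static anomalous dimension. We know of no proof of \eqref{eq:prediction} at any non-Gaussian critical point.

In this work we prove \eqref{eq:prediction} for the planar Ising model, where $\eta=1/4$. We use a Hubbard--Stratonovich form of the model, whose potential \eqref{eq:V} is smooth and of finite range and has a Lipschitz gradient, as assumed in \cite{lll}. There is $\alpha_0>0$ such that for every $\alpha\le\alpha_0$, with constants independent of $L$ and $t$,
\begin{align*}
\sup_f\ \mathrm{Corr}\big(f(x(0)),f(x(t))\big)&\asymp\min\{1,L^{7/4}t^{-\alpha}\}&&\text{in equilibrium},\\
\E\big(x_e(0)x_e(t)\big)&\asymp t^{-\alpha/7}&&\text{in equilibrium, }1\le t\le L^{7/(4\alpha)},\\
\|\mathrm{Law}(x(t))-\mu\|_{TV}&\asymp\min\{1,L^{15/8}t^{-\alpha}\}&&\text{from an ordered state}.
\end{align*}
In the second line $x_e$ is a single coordinate in the bulk. These statements are Theorems \ref{thm:eq} and \ref{thm:noneq}. The first gives $z=7/(4\alpha)$. The third shows that convergence to the Gibbs measure takes polynomially longer than decorrelation in equilibrium. Theorem \ref{thm:eq} also covers dimensions $d\ge5$, at and above the critical temperature. Theorem \ref{thm:large} shows that \eqref{eq:prediction} fails in the plane for $\alpha>7/8$, so there really is a crossover in $\alpha$. We do not locate it: our $\alpha_0$ is small and we have not computed it. Dimensions three and four, and quartic potentials, are not treated.

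The proof starts from the embedding suggested in \cite{lll}. Each bath mode is a noisy observation of $x$, and the modes that have not relaxed by time $t$ have total signal-to-noise ratio of order $t^{-\alpha}$. Conditioning on them is Eldan's stochastic localization \cite{eldan,ce}, or equivalently the Polchinski flow \cite{bbd}. We prove a logarithmic Sobolev inequality for the conditioned measure by an induction that enlarges the time scale and the length scale together. Each step loses a factor that does not depend on $\alpha$. For small $\alpha$, the separation between the rates of the bath modes absorbs this loss completely, and this is why crude estimates give exact exponents.

The step in time follows the method of \cite{bd,ce} and, as in \cite{bd}, uses the correlation inequality of Ding, Song and Sun \cite{dss}. The step in space is a version of the block argument of \cite{ls}, which we need for arbitrary external fields.

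The sections are arranged as follows. Section \ref{sec:model} defines the model and its Markovian embedding. Section \ref{sec:static} proves the logarithmic Sobolev inequality. The three theorems are stated and proved in Section \ref{sec:asym}. The convergence of the embedding is checked in the appendix.

\section{The FSDE model}\label{sec:model}

In this section we give the integral form of \eqref{eq:formal}, specify the potential, and approximate the solution by reversible diffusions. The letters $c,C$ denote positive constants that depend only on $\alpha$ and the dimension $d$, and $a\asymp b$ means $cb\le a\le Cb$. A constant is \emph{absolute} if it depends only on $d$.

\subsection{The integral equation}

Let $V\in C^2(\mathbb R^n)$ have a Lipschitz gradient, and suppose that $\mu\propto e^{-V}dx$ is a probability measure. Put $g(t)=t^{\alpha-1}/\Gamma(\alpha)$. As in \cite{lll}, Equation \eqref{eq:formal} means
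\begin{gather}\label{eq:fsde}
x(t)=x_0-\int_0^tg(t-s)\nabla V(x(s))\,ds+G(t).
\end{gather}
By \cite[Lemma 2]{lll}, the coordinates of $G$ are fractional Brownian motions with variance $2t^\alpha/\Gamma(1+\alpha)$. They are independent, and we take $x_0$ independent of $G$. Picard iteration gives a unique continuous solution \cite[Theorem 1]{lll}.

\subsection{The Ising potential}

Let $\Lambda=\{1,\dots,L\}^d$ with $L\ge8$, and let $E$ be its set of nearest neighbor edges. For $\beta>0$ define $A:\mathbb R^\Lambda\to\mathbb R^E$ by $(A\sigma)_e=\sqrt\beta(\sigma_v+\sigma_w)$, where $e=\{v,w\}$. Then $\|A\|^2\le4d\beta$. Our potential is
\begin{gather}\label{eq:V}
V(x)=\frac12\sum_{e\in E}x_e^2-\sum_{v\in\Lambda}\log\cosh\Big(\sqrt\beta\sum_{e\ni v}x_e\Big),\qquad x\in\mathbb R^E.
\end{gather}
Its Gibbs measure $\mu$ is the $x$-marginal of the measure proportional to $\exp(-|x|^2/2+x\cdot A\sigma)$, where $\sigma\in\{\pm1\}^\Lambda$. Integrating out $x$, we see that $\sigma$ is the Ising model on $\Lambda$ at inverse temperature $\beta$ with free boundary. Given $\sigma$, the law of $x$ is $N(A\sigma,I)$. The susceptibility is the operator norm
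\[
\chi=\|\cov_\mu(x)\|=\|I+A\,\E(\sigma\sigma^T)A^T\|.
\]
Let $\beta_c$ be the critical inverse temperature. We consider the \emph{planar case} $d=2$, $\beta=\beta_c=\frac12\log(1+\sqrt2)$, and the \emph{high-dimensional case} $d\ge5$, $\beta\le\beta_c$.

We use the FKG and Griffiths inequalities, the random-cluster representation \cite{grimmett}, and the following known results. Their constants are absolute.

\begin{enumerate}
\item[(I1)] In a ferromagnetic Ising model on a finite graph with arbitrary real external fields, $\cov(\sigma_v,\sigma_w)$ lies between $0$ and its value at zero field. The upper bound is \cite[Corollary 1.3]{dss}.
\item[(I2)] For the critical planar FK-Ising model in a rectangle with aspect ratio in $[1/4,4]$ and any boundary condition, the probability of an open crossing between two given opposite sides is at most some $c_+<1$ \cite[Theorem 1]{dhn}.
\item[(I3)] In the planar case, $\E(\sigma_v\sigma_w)\le C(1+|v-w|)^{-1/4}$. The matching lower bound holds if $v,w$ are at distance at least $L/8$ from $\mathbb Z^2\setminus\Lambda$. With plus boundary condition on a square of radius $r$, the mean of the central spin is at most $Cr^{-1/8}$. See \cite[Section 5]{dhn} and \cite{chi}.
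\item[(I4)] If $d\ge5$ and $\beta'<\beta_c$, the zero-field model at $\beta'$ satisfies $\sum_w\E(\sigma_v\sigma_w)\le C/(\beta_c-\beta')$ \cite{aizenman}.
\end{enumerate}
Let $\one$ be the vector of ones. In the planar case, (I3) gives
\begin{gather}\label{eq:chi}
\chi\asymp L^{7/4},\qquad \var_\mu(\one\cdot x)\asymp L^{15/4}.
\end{gather}

\subsection{A Markovian embedding}

Set $\kappa=1/(\Gamma(1-\alpha)\Gamma(1+\alpha))$ and $\lambda(s)=(s/\kappa)^{1/\alpha}$, so that
\[
\gamma(t)=\int_0^\infty e^{-\lambda(s)t}\,ds.
\]
For a partition $0=a_0<a_1<\dots<a_N$, let $c_j=a_j-a_{j-1}$, $\lambda_j=\lambda(a_j)$ and $\e=a_N/\lambda_N$. We take $a_N$ so large that $\e\le1$. Consider the system
\begin{gather}\label{eq:lift}
\begin{split}
\e\,dx&=-\nabla V(x)\,dt+\sum_{j=1}^Nc_j(u_j-x)\,dt+\sqrt{2\e}\,dW_0,\\
du_j&=\lambda_j(x-u_j)\,dt+\sqrt{2\lambda_j/c_j}\,dW_j,
\end{split}
\end{gather}
where the $W_j$ are independent Brownian motions. Initially $x(0)=x_0$, and the $u_j(0)-x_0$ are $N(0,I/c_j)$, independent of each other and of $x_0$. This is a finite version of the system in \cite[Section 5.2.1]{lll}. It is a gradient diffusion with Lipschitz drift, reversible for
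\[
\pi\propto\exp\Big(-V(x)-\frac12\sum_jc_j|u_j-x|^2\Big).
\]
Writing $\nabla_j=\nabla_{u_j}$, its Dirichlet form on $H^1(\pi)$ is
\[
\cE(F)=\frac1\e\,\E|\nabla_xF|^2+\sum_j\frac{\lambda_j}{c_j}\,\E|\nabla_jF|^2.
\]
We denote the associated nonnegative self-adjoint operator by $\cL$, and the norm and inner product of $L^2(\pi)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The next statement is proved in the appendix.

\begin{proposition}\label{pro:lift}
Let $V$ be any potential as in \eqref{eq:fsde}. As the mesh of the partition tends to $0$ and $a_N\to\infty$, the $x$-component of \eqref{eq:lift} converges in law, in $C[0,T]$ for every $T$, to the solution of \eqref{eq:fsde}. If $x_0\sim\mu$, this solution is stationary and reversible, and for $f\in L^2(\mu)$,
\[
\E\big(f(x(0))f(x(t))\big)=\lim\,\langle f,e^{-t\cL}f\rangle.
\]
\end{proposition}

It is therefore enough to prove estimates for \eqref{eq:lift} that are uniform in the partition.

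\section{The Gibbs measure conditioned on the slow modes}\label{sec:static}

This section is static. We work under $\pi$ with the potential \eqref{eq:V}, and we adjoin the spins $\sigma$, which are independent of the $u_j$ given $x$.

Let $q\in(1,2]$ be an absolute constant, to be fixed below, and define the scales and their rates by
\[
s_0=4d\beta_c,\qquad s_k=s_0q^{-k},\qquad s_\infty=0,\qquad\omega_k=\lambda(s_k).
\]
We use partitions that contain $s_0,\dots,s_m$, with $m\to\infty$ in the limit of Proposition \ref{pro:lift}. Finite indices $k$ are always at most $m$. This is no restriction, because $L$ and $t$ stay fixed in that limit. The mode $u_j$ is \emph{slow} at scale $k$ if $a_j\le s_k$. Let $\cE_k$ be the form $\cE$ with the terms of these slow modes deleted.

For $R\subset\Lambda$, let $E(R)$ be the set of edges in $E$ with an endpoint in $R$. Let $\cF_{R,k}$ be the $\sigma$-algebra generated by
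\begin{itemize}
\item the spins outside $R$, and all the variables $x_e,u_{j,e}$ with $e\notin E(R)$;
\item all the modes $u_j$ that are slow at scale $k$.
\end{itemize}
It decreases when $R$ or $k$ increases. We abbreviate $\cG_k=\cF_{\Lambda,k}$. With $\ent\varphi=\E(\varphi\log\varphi)-\E\varphi\log\E\varphi$, the quantity to be estimated is
\[
\mathsf e_{R,k}=\E\ent(F^2\mid\cF_{R,k}),
\]
where $F=F(x,u)$ does not depend on $\sigma$. By approximation we may assume in the proofs that $F$ is smooth, bounded above and away from zero, and has bounded gradient.

\subsection{Some properties of the conditioned measure}

Let $\Theta_{R,k}$ be the correlation matrix of the zero-field Ising model on $R$ with free boundary and coupling $\beta/(1+s_k)$, extended by zero outside $R$. Put $\chi_{R,k}=\|I+A\Theta_{R,k}A^T\|$. These matrices have nonnegative entries, so Griffiths' inequality gives $\chi_{R,k}\le\chi$. In the next lemma, $x$ and $\nabla_j$ are restricted to the coordinates in $E(R)$.

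\begin{lemma}\label{lmm:basic}
Let $\cF=\cF_{R,k}$.

(i) Given $\cF$, the spins in $R$ form an Ising model with coupling $\beta/(1+s_k)$ and some external fields. The entries of $\cov(x\mid\cF)$ lie between $0$ and those of $I+A\Theta_{R,k}A^T$. Given $\cF$, the vector $x$ is sub-Gaussian with variance parameter $\chi_{R,k}$, and for bounded $\varphi\ge0$,
\begin{gather}\label{eq:subg}
|\cov(\varphi,x\mid\cF)|^2\le2\chi_{R,k}\,\E(\varphi\mid\cF)\ent(\varphi\mid\cF).
\end{gather}

(ii) If $u_j$ is slow at scale $k$, then
\begin{gather}\label{eq:deriv}
\nabla_j\E(\varphi\mid\cF)=\E(\nabla_j\varphi\mid\cF)+c_j\cov(\varphi,x\mid\cF).
\end{gather}

(iii) Let $k<k'\le\infty$ and $(s_k-s_{k'})\chi_{R,k}\le1/2$. Given $\cF_{R,k'}$, the vector
\[
\big(\sqrt{c_j}\,u_{j,e}:\ s_{k'}<a_j\le s_k,\ e\in E(R)\big)
\]
has a density $e^{-U}$ with $\nabla^2U\ge\frac12I$.
\end{lemma}

\begin{proof}
Let $y=\sum_{a_j\le s_k}c_ju_j$. Given $\cF$, the law of $(\sigma_R,x)$ is proportional to
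\begin{gather}\label{eq:post}
\exp\Big(-\frac{1+s_k}2|x|^2+x\cdot(A\sigma+y)\Big).
\end{gather}
Integrating out $x$ leaves $\exp(|A\sigma+y|^2/(2(1+s_k)))$, which is the stated Ising model. Moreover,
\[
\cov(x\mid\cF)=(1+s_k)^{-1}I+(1+s_k)^{-2}A\cov(\sigma\mid\cF)A^T,
\]
and (I1) bounds the entries. This bound holds for every $y$, hence under every exponential tilt of $x$. Therefore the logarithmic Laplace transform of the centered vector $x$ at $h$ is at most $\chi_{R,k}|h|^2/2$. The entropy inequality, optimized over $h$, gives \eqref{eq:subg}.

The conditional law depends on a slow mode only through $y$, and differentiating \eqref{eq:post} gives (ii). In (iii), the density is proportional to a standard Gaussian density times the partition function of \eqref{eq:post}. Hence
\[
\nabla^2U=I-(\sqrt{c_ic_j})_{i,j}\otimes\cov(x\mid\cF)\ge\big(1-(s_k-s_{k'})\chi_{R,k}\big)I. \qedhere
\]
\end{proof}

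By the Bakry--\'Emery criterion and Herbst's argument \cite{bgl}, a probability measure $P$ as in (iii) satisfies
\begin{gather}\label{eq:be}
\ent(\varphi^2)\le4\E|\nabla\varphi|^2,\qquad\var\varphi\le2\E|\nabla\varphi|^2,\qquad
|\E_{P'}\varphi-\E_P\varphi|\le2\,\mathrm{Lip}(\varphi)\sqrt{\mathsf H(P'|P)},
\end{gather}
where $\mathsf H$ is the relative entropy. This lets us pass to the next time scale.

\begin{lemma}\label{lmm:time}
If $(s_k-s_{k+1})\chi_{R,k}\le1/2$, then
\[
\mathsf e_{R,k+1}\le3\,\mathsf e_{R,k}+\frac8{\omega_{k+1}}\big(\cE_{k+1}(F)-\cE_k(F)\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi=\E(F^2\mid\cF_{R,k})^{1/2}$, and let $\nabla$ be the gradient in the vector of Lemma \ref{lmm:basic}(iii) with $k'=k+1$. The chain rule for entropy and \eqref{eq:be} give
\[
\mathsf e_{R,k+1}=\mathsf e_{R,k}+\E\ent(\varphi^2\mid\cF_{R,k+1})\le\mathsf e_{R,k}+4\E|\nabla\varphi|^2.
\]
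Apply \eqref{eq:deriv} to $F^2$. By the Cauchy--Schwarz inequality and \eqref{eq:subg},
\begin{align*}
|\nabla\varphi|^2&\le2\E(|\nabla F|^2\mid\cF_{R,k})+\frac{s_k-s_{k+1}}{2\varphi^2}|\cov(F^2,x\mid\cF_{R,k})|^2\\
&\le2\E(|\nabla F|^2\mid\cF_{R,k})+\tfrac12\ent(F^2\mid\cF_{R,k}).
\end{align*}
The modes involved have $\lambda_j\ge\omega_{k+1}$, so $\E|\nabla F|^2\le(\cE_{k+1}(F)-\cE_k(F))/\omega_{k+1}$.
\end{proof}

The next lemma passes to the next length scale. The sides of a rectangle are measured by their numbers of vertices.

\begin{lemma}\label{lmm:space}
In the planar case there is an absolute constant $M_0\ge1$ with the following property. If $\ell\ge4$ and $R\subset\Lambda$ is a rectangle with sides at most $2\ell$, then for every $k$,
\[
\mathsf e_{R,k}\le M_0\max\{\mathsf e_{R',k}:\ R'\subset R\text{ is a rectangle with sides at most }\ell\}.
\]
\end{lemma}

\begin{proof}
Consider any rectangle $R$ with $n\ge4$ columns and at most $n$ rows. Let $S$ and $S'$ consist of its first and its last $\lfloor n/4\rfloor$ columns. We claim that, for an absolute constant $B$,
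\begin{gather}\label{eq:twoblock}
\mathsf e_{R,k}\le B^2(\mathsf e_{R\setminus S,k}+\mathsf e_{R\setminus S',k}).
\end{gather}
The two new rectangles have at most $6n/7$ columns, and $(6/7)^5<1/2$. So the lemma follows by applying \eqref{eq:twoblock} to the longer side, whenever it exceeds $\ell$, for at most ten generations.

Condition on $\cF_{R,k}$, and let $P(\zeta,\zeta')$ be the law of $(\sigma_S,\sigma_{S'})$. As a marginal of a ferromagnetic Ising measure, $P$ satisfies the FKG lattice condition. Write $\pm$ for the constant configurations. The lattice condition implies that
\[
\frac{P(\zeta,\zeta')P(-,-)}{P(\zeta,-)P(-,\zeta')}
\]
is increasing in $\zeta$ and in $\zeta'$. This ratio therefore lies in $[1,e^{4J}]$, where $e^{4J}$ is its value at $(+,+)$. Thus $P$ is a product function times a factor in $[1,e^{4J}]$, and its density with respect to the product of its marginals lies in $[e^{-8J},e^{8J}]$.

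To bound $J$, contract $S$ to one vertex $v$ and $S'$ to one vertex $v'$. In the contracted Ising model, the law of $(\sigma_v,\sigma_{v'})$ is proportional to the four numbers $P(\pm,\pm)$. It is therefore proportional to $\exp(J\sigma_v\sigma_{v'}+h\sigma_v+h'\sigma_{v'})$ for some $h,h'$. Change the external fields at $v$ and $v'$ so as to cancel $h$ and $h'$. The covariance of the two spins is then $\tanh J$, so by (I1), $\tanh J$ is at most their correlation at zero field.

By Griffiths' inequality we may now raise the coupling to $\beta_c$ and the number of rows to $n$. The correlation is the random-cluster probability that $v$ and $v'$ are connected. This event requires an open crossing of the rectangle between $S$ and $S'$, whose width is between $n/2$ and $n$. By comparison with the wired boundary condition and (I2), $\tanh J\le c_+$. Hence $e^{8J}\le B$ for an absolute $B$.

Let $Z$ consist of $\sigma_S$ and the variables on the edges in $E(R)\setminus E(R\setminus S)$, and define $Z'$ in the same way from $S'$. Then $\cF_{R\setminus S,k}$ is generated by $\cF_{R,k}$ and $Z$, and similarly for $S'$. Given the spins, the variables on different edges are independent, and their laws depend only on the spins at the endpoints. The two sets of edges are disjoint, and their endpoints in $R$ lie in $S$ and in $S'$ respectively. So the law of $(Z,Z')$ also has a density in $[B^{-1},B]$ with respect to the product of its marginals.

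Under the product measure, every $\varphi(Z,Z')\ge0$ satisfies $\ent\varphi\le\E\ent(\varphi\mid Z)+\E\ent(\varphi\mid Z')$. Now
\[
\E\ent(\varphi\mid Z)=\inf_{b=b(Z)>0}\E\big(\varphi\log(\varphi/b)-\varphi+b\big),
\]
where the integrand is nonnegative, and the other two entropies have similar formulas. Hence the same inequality holds under the true law with the factor $B^2$. Apply it to $\varphi=\E(F^2\mid Z,Z')$ and add $\E\ent(F^2\mid Z,Z')$ to both sides. The chain rule, followed by averaging over $\cF_{R,k}$, gives \eqref{eq:twoblock}.
\end{proof}

\subsection{A multiscale logarithmic Sobolev inequality}

In the planar case, call $R$ \emph{admissible} at scale $k$ if it is a rectangle in $\Lambda$ with sides at most
\[
\ell_k=4(s_0/s_k)^{4/7}.
\]
In the high-dimensional case, the only admissible set is $\Lambda$, at every scale. For admissible $R$ we have $s_k\chi_{R,k}\le C_1$, where $C_1$ is absolute and does not depend on $q$. In the plane this holds because the row sums of $\Theta_{R,k}$ are at most $C\ell_k^{7/4}$ by (I3). For $d\ge5$ it follows from (I4) with $\beta'=\beta/(1+s_k)$. We now fix $q\in(1,2]$ such that
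\[
(1-q^{-1})C_1\le1/2.
\]
Then Lemma \ref{lmm:time} applies to every admissible set. Let $M=8M_0$, with $M_0=1$ for $d\ge5$, and define
\[
\alpha_0=\min\Big\{\frac1{30},\ \frac{\log q}{\log M}\Big\}.
\]

\begin{proposition}\label{pro:lsi}
Let $\alpha\le\alpha_0$, and let $R$ be admissible at scale $k$. For all $F\in H^1(\pi)$,
\begin{gather}\label{eq:lsi}
\E\ent(F^2\mid\cF_{R,k})\le\frac C{\omega_k}\cE_k(F),\qquad
\|F-\E(F\mid\cF_{R,k})\|^2\le\frac C{\omega_k}\cE_k(F).
\end{gather}
\end{proposition}

\begin{proof}
Let $\mathsf e_k$ be the maximum of $\mathsf e_{R,k}$ over the sets admissible at scale $k$.

We start with $k=0$. Summing \eqref{eq:post} over the spins shows that, given $\cF_{R,0}$, the potential of $x$ has Hessian at least $(1+s_0-\|A\|^2)I\ge I$. The vectors $\sqrt{c_j}(u_j-x)$ with $a_j>s_0$ are standard Gaussians independent of $x$. The Bakry--\'Emery criterion in these coordinates gives
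\[
\mathsf e_0\le2\,\E\Big|\nabla_xF+\sum_{a_j>s_0}\nabla_jF\Big|^2+2\sum_{a_j>s_0}\frac{\E|\nabla_jF|^2}{c_j}
\le2\Big(\e+\sum_{a_j>s_0}\frac{c_j}{\lambda_j}+\frac1{\omega_0}\Big)\cE_0(F).
\]
The last sum is at most $\int_{s_0}^\infty ds/\lambda(s)<\infty$, so $\mathsf e_0\le C\cE_0(F)$.

Since $\ell_{k+1}\le2\ell_k$, Lemma \ref{lmm:space} followed by Lemma \ref{lmm:time} gives
\[
\mathsf e_{k+1}\le M\mathsf e_k+\frac M{\omega_{k+1}}\big(\cE_{k+1}(F)-\cE_k(F)\big).
\]
For $d\ge5$, Lemma \ref{lmm:time} alone gives this. By the choice of $\alpha_0$ we have $M\le q^{1/\alpha}=\omega_k/\omega_{k+1}$. Therefore
\[
\omega_{k+1}\mathsf e_{k+1}\le\omega_k\mathsf e_k+M\big(\cE_{k+1}(F)-\cE_k(F)\big).
\]
Summing proves the first inequality. For the second, apply the first to $1+\delta F$ with $F$ bounded, let $\delta\to0$, and extend by density.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

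We now return to the dynamics. We first treat equilibrium initial data, then general initial data, and finally large $\alpha$.

Let $\delta\in(0,1/2]$ be a small constant, and let $k_0$ be the first index with $\chi s_{k_0}\le\delta$. Then $s_{k_0}\asymp1/\chi$. By \eqref{eq:chi}, we can take $\delta$ so small that $\Lambda$ is admissible at all scales $k\ge k_0$. One further condition on $\delta$ is imposed in Lemma \ref{lmm:lyap}.

\subsection{The equilibrium case}

For the solution of \eqref{eq:fsde} with $x_0\sim\mu$, define
\[
\rho(t)=\sup_{\var_\mu f=1}\cov\big(f(x(0)),f(x(t))\big),\qquad\trel=\inf\{t:\rho(t)\le1/2\}.
\]
By Proposition \ref{pro:lift}, the transition operator from time $0$ to time $t$ is symmetric and nonnegative on $L^2(\mu)$. Hence $\rho(t)$ is also the best constant in $\|p_t-1\|\le\rho(t)\|p_0-1\|$, where $p_t$ is the density of $x(t)$ with respect to $\mu$ and $p_0\in L^2(\mu)$ is an arbitrary initial density.

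\begin{theorem}\label{thm:eq}
Let $\alpha\le\alpha_0$. In both the planar and the high-dimensional case,
\[
\rho(t)\asymp\min\{1,\chi t^{-\alpha}\}\quad(t>0),\qquad\trel\asymp\chi^{1/\alpha}.
\]
In the planar case, therefore, $\trel\asymp L^{7/(4\alpha)}$. In that case we also have, for every edge $e$ at distance at least $L/4$ from $\mathbb Z^2\setminus\Lambda$,
\[
\E\big(x_e(0)x_e(t)\big)\asymp t^{-\alpha/7},\qquad1\le t\le L^{7/(4\alpha)}.
\]
\end{theorem}

\begin{remark}
The local exponent is $\alpha/7=\eta/z$, in agreement with dynamic scaling. For $d\ge5$ and $\beta<\beta_c$ we have $\lim_{L\to\infty}\chi\asymp(\beta_c-\beta)^{-1}$ \cite{aizenman}, so the relaxation time of a large box is of order $(\beta_c-\beta)^{-1/\alpha}$.
\end{remark}

The following lemma reduces a time correlation to a static question: how well can $f$ be predicted from $\cF_{R,k}$?

\begin{lemma}\label{lmm:spec}
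Let $\alpha\le\alpha_0$. Let $(R_k)_{k\ge k_1}$ be increasing sets, with $R_k$ admissible at scale $k$, and put $P_k=\E(\,\cdot\mid\cF_{R_k,k})$. Suppose that $f=f(x)$ satisfies
\[
\|f\|^2\le bs_{k_1}^p,\qquad\|P_kf\|^2\le bs_k^p\quad(k\ge k_1)
\]
for some $b>0$ and $0<p\le1$.

(i) For $0<t\le1/\omega_m$, we have $\langle f,e^{-t\cL}f\rangle\le Cbt^{-p\alpha}$.

(ii) Suppose also that, for some $k$, there is $F\in H^1(\pi)$ with $\|F\|=1$, $\cE(F)\le\omega_k$ and $\langle f,F\rangle^2\ge c_0bs_k^p$. Then $\langle f,e^{-t\cL}f\rangle\ge cbs_k^p$ for $t\le1/\omega_k$, where $c$ also depends on $c_0$.
\end{lemma}

\begin{proof}
Let $\mathsf n$ be the spectral measure of $f$ for $\cL$. We first show that
\begin{gather}\label{eq:spec}
\mathsf n([0,\omega])\le Cb\,\omega^{p\alpha}\qquad(\omega\ge\omega_m).
\end{gather}
For $\omega\ge\omega_{k_1}$ this follows from the bound on $\|f\|$. Otherwise choose $K>k_1$ with $\omega_K\le\omega<\omega_{K-1}$, and let $\varphi=1_{[0,\omega]}(\cL)f$. Then $\cE(\varphi)\le\omega\|\varphi\|^2$, and \eqref{eq:lsi} gives
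\[
\|\varphi-P_k\varphi\|\le C(s_K/s_k)^{1/(2\alpha)}\|\varphi\|.
\]
The projections $P_k$ decrease with $k$, so
\begin{align*}
\|\varphi\|^2=\langle f,\varphi\rangle
&=\langle f,\varphi-P_{k_1}\varphi\rangle+\sum_{k=k_1}^{K-1}\langle P_kf,\varphi-P_{k+1}\varphi\rangle+\langle P_Kf,\varphi\rangle\\
&\le C\sqrt b\,\|\varphi\|\sum_{k=k_1}^Ks_k^{p/2}(s_K/s_k)^{1/(2\alpha)}\le C\sqrt b\,s_K^{p/2}\|\varphi\|.
\end{align*}
The last step uses $1/\alpha>1\ge p$. This proves \eqref{eq:spec}. Part (i) follows from
\[
\langle f,e^{-t\cL}f\rangle\le\mathsf n([0,1/t])+\int_1^\infty e^{-r}\,\mathsf n([0,r/t])\,dr.
\]

For (ii), split the spectrum at $\omega=\theta\omega_k$ with $\theta\ge1$. By the Cauchy--Schwarz inequality and \eqref{eq:spec},
\begin{align*}
|\langle f,F\rangle|&\le\mathsf n([0,\omega])^{1/2}+\Big(\cE(F)\int_{(\omega,\infty)}\frac{\mathsf n(dr)}r\Big)^{1/2}\\
&\le\mathsf n([0,\omega])^{1/2}+C\theta^{(\alpha-1)/2}(bs_k^p)^{1/2}.
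\end{align*}
For a large constant $\theta$ we obtain $\mathsf n([0,\omega])\ge c_0bs_k^p/4$. Finally, $\langle f,e^{-t\cL}f\rangle\ge e^{-\theta}\mathsf n([0,\omega])$ when $t\le1/\omega_k$.
\end{proof}

The test functions will be linear in the slow modes. For a partition point $a$, let $y(a)=\sum_{a_j\le a}c_ju_j$. This is $ax$ plus an independent $N(0,aI)$ vector. For $\xi\in\mathbb R^E$ we therefore have
\begin{gather}\label{eq:test}
\|\xi\cdot y(a)\|^2=a|\xi|^2+a^2\var(\xi\cdot x),\qquad\cE(\xi\cdot y(a))\le a\lambda(a)|\xi|^2.
\end{gather}
In particular, $F_{\xi,k}=\xi\cdot y(s_k)/\|\xi\cdot y(s_k)\|$ satisfies $\cE(F_{\xi,k})\le\omega_k$. Also, since $0\le1-e^{-t\omega}\le\min\{1,t\omega\}$, we have for any $f$ and $F$
\begin{gather}\label{eq:short}
\|f\|^2-\langle f,e^{-t\cL}f\rangle\le2\|f-F\|^2+2t\cE(F).
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Let $f=f(x)$ have mean zero and norm one, and let $k\ge k_0$. By Lemma \ref{lmm:basic} with $R=\Lambda$ and $k'=\infty$, and by \eqref{eq:be},
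\[
\|\E(f\mid\cG_k)\|^2\le2s_k\,\E|\cov(f,x\mid\cG_k)|^2\le2\chi s_k.
\]
So Lemma \ref{lmm:spec} applies with $R_k=\Lambda$, $k_1=k_0$, $p=1$ and $b=C\chi$. With Proposition \ref{pro:lift}, it gives $\rho(t)\le C\chi t^{-\alpha}$.

For the lower bound, let $\xi$ be a unit vector with $\var(\xi\cdot x)=\chi$, and take $f=\xi\cdot x/\sqrt\chi$. By \eqref{eq:test}, $\langle f,F_{\xi,k}\rangle^2\ge\chi s_k/2$ for $k\ge k_0$. Apply Lemma \ref{lmm:spec}(ii) with the first $k\ge k_0$ such that $\omega_k\le1/t$. This gives $\rho(t)\ge c\min\{1,\chi t^{-\alpha}\}$.

For the same $f$, use \eqref{eq:short} with $F=\xi\cdot y(a)/(a\sqrt\chi)$, where the partition point $a$ tends to $t^{-\alpha}$. We obtain $1-\rho(t)\le Ct^\alpha/\chi$. Together with the upper bound on $\rho$, this shows that $\trel\asymp\chi^{1/\alpha}$.

It remains to treat $f=x_e$ in the plane. Let $v$ be an endpoint of $e$, and set
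\[
r_k=\lfloor(\delta_1/s_k)^{4/7}\rfloor,\qquad R_k=\Lambda\cap(v+[-r_k,r_k]^2).
\]
Let $k_1$ be the first index with $r_{k_1}\ge2$. If $\delta_1$ is a small absolute constant, then for $k\ge k_1$ the rectangle $R_k$ is admissible, and $s_k\chi_{R_k,k}\le1/2$ by (I3). By monotonicity in the boundary condition, Griffiths' inequality and (I3),
\[
|\E(x_e\mid\cF_{R_k,\infty})|\le Cr_k^{-1/8}.
\]
By Lemma \ref{lmm:basic}, \eqref{eq:be} and (I3),
\[
\E\var(P_kx_e\mid\cF_{R_k,\infty})\le2s_k\,\E|\cov(x_e,x\mid\cF_{R_k,k})|^2\le Cs_k\sum_{w\in R_k}(1+|v-w|)^{-1/2}.
\]
Hence
\[
\|P_kx_e\|^2\le C\big(r_k^{-1/4}+s_kr_k^{3/2}\big)\le Cs_k^{1/7}.
\]
Lemma \ref{lmm:spec}(i), with $p=1/7$ and $b=C$, gives the upper bound.

For $1\le t\le L^{7/(4\alpha)}$, take the first $k\ge k_1$ with $\omega_k\le1/t$. Then $s_k\asymp t^{-\alpha}$, and $r=\min\{r_k,\lfloor L/8\rfloor\}\asymp s_k^{-4/7}$. Let $\xi$ be the indicator of the edges inside $v+[-r,r]^2$. By (I3) and \eqref{eq:test},
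\[
\langle x_e,\xi\cdot y(s_k)\rangle\ge cs_kr^{7/4},\qquad\|\xi\cdot y(s_k)\|^2\le Cs_kr^2.
\]
Thus $\langle x_e,F_{\xi,k}\rangle^2\ge cs_kr^{3/2}\ge cs_k^{1/7}$, and Lemma \ref{lmm:spec}(ii) gives the lower bound.
\end{proof}

\subsection{General initial data}

We now consider the planar case with $x_0\sim\nu$, and write
\[
d_\nu(t)=\|\mathrm{Law}(x(t))-\mu\|_{TV}.
\]
Our example of an ordered state is $\nu_+=N(2\cdot\one,I)$. Convexity of the relative entropy gives $\mathsf H(\nu_+|\mu)\le CL^2$.

\begin{theorem}\label{thm:noneq}
In the planar case, let $\alpha\le\alpha_0$. For every initial law $\nu$ and all $t>0$,
\[
d_\nu(t)\le CL^{7/8}\big(L^2+\mathsf H(\nu|\mu)\big)^{1/2}\,t^{-\alpha}.
\]
The bound is attained by the ordered state:
\[
d_{\nu_+}(t)\asymp\min\{1,L^{15/8}t^{-\alpha}\}.
\]
\end{theorem}

The reason for the new exponent is that the Caputo derivative contains the term $-\gamma(t)x_0$. An ordered initial state therefore acts as a magnetic field of strength $t^{-\alpha}$. This field is visible as long as it shifts the total magnetization, whose fluctuations have size $L^{15/8}$.

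For the upper bound we may assume that $\mathsf H(\nu|\mu)<\infty$. By truncation we may also assume that $d\nu/d\mu$ is bounded above and away from zero. The density of \eqref{eq:lift} with respect to $\pi$ is $\varrho=e^{-t\cL}(d\nu/d\mu)$. It obeys the same bounds, and for $t>0$ it belongs to the domain of $\cL$ and is differentiable in $L^2(\pi)$. This justifies the calculations below. Put
\[
\varrho_k=\E(\varrho\mid\cG_k),\qquad H=\ent\varrho,\qquad H_k=\ent\varrho_k,\qquad h_k=H-H_k=\E\ent(\varrho\mid\cG_k),
\]
and
\[
I_j=\frac{\lambda_j}{c_j}\,\E\frac{|\nabla_j\varrho|^2}\varrho,\qquad J_k=4\cE_k(\sqrt\varrho).
\]
For $k\ge k_0$, the entropy dissipation identity and \eqref{eq:lsi} give
\begin{gather}\label{eq:diss}
-\dot H=J_k+\sum_{a_j\le s_k}I_j,\qquad h_k\le CJ_k/\omega_k.
\end{gather}
We first estimate the exchange of entropy between the scales.

\begin{lemma}\label{lmm:exchange}
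For $k\ge k_0$, with $C$ independent of $\delta$,
\[
\dot H_k\le\tfrac12\chi s_k\omega_kH,\qquad
\dot h_k\le-\tfrac12J_k+C\chi s_k\sum_{a_j\le s_k}\frac{\lambda_j}{\omega_k}I_j.
\]
\end{lemma}

\begin{proof}
Let $b_j=\E(\nabla_j\varrho\mid\cG_k)$ and $\xi=\cov(\varrho,x\mid\cG_k)$. By \eqref{eq:deriv},
\[
\dot H_k=-\cE(\varrho,\log\varrho_k)=-\sum_{a_j\le s_k}\frac{\lambda_j}{c_j}\,\E\frac{b_j\cdot(b_j+c_j\xi)}{\varrho_k}.
\]
By \eqref{eq:subg}, $\E(|\xi|^2/\varrho_k)\le2\chi h_k$. The first inequality now follows from $-b_j\cdot(b_j+c_j\xi)\le c_j^2|\xi|^2/4$.

For the second, the Cauchy--Schwarz inequality gives $(\lambda_j/c_j)\E(|b_j|^2/\varrho_k)\le I_j$. With \eqref{eq:diss}, we get
\[
\dot h_k\le-J_k+\sqrt{2\chi h_k}\sum_{a_j\le s_k}\sqrt{c_j\lambda_jI_j}
\le-J_k+\Big(\frac{C\chi s_kJ_k}{\omega_k}\sum_{a_j\le s_k}\lambda_jI_j\Big)^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

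\begin{lemma}\label{lmm:lyap}
If $\delta$ is small enough, then for $t\ge1/\omega_{k_0}$ and every $f=f(x)$ with $|f|\le1$,
\[
|\E(\varrho(t)f)-\E f|\le C\big(\chi t^{-\alpha}H(t/2)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $K\ge k_0$ be the first index with $\omega_K\le1/t$. We claim that
\[
\Psi=s_K^2H+\sum_{k=k_0}^Ks_k^2h_k
\]
is nonincreasing in time. In Lemma \ref{lmm:exchange} we have $\chi s_k\le\delta$. Since $1/\alpha>2$, the positive terms give $I_j$ a total coefficient of at most
\[
C\delta\sum_{k:\,s_k\ge a_j}s_k^2(a_j/s_k)^{1/\alpha}\le C\delta a_j^2,
\]
and they involve only modes with $a_j\le s_{k_0}$. If $a_j\le s_K$, then $s_K^2\dot H$ contains $-s_K^2I_j\le-a_j^2I_j$. If $s_k<a_j\le s_{k-1}$ with $k_0<k\le K$, then $-\frac12s_k^2J_k$ contains $-\frac12s_k^2I_j\le-\frac18a_j^2I_j$. So $\dot\Psi\le0$ for small $\delta$.

Consequently $\Psi(t)$ is at most the average of $\Psi$ over $[t/2,t]$. By \eqref{eq:diss},
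\[
\Psi(t)\le H(t/2)\Big(s_K^2+C\sum_{k=k_0}^K\frac{s_k^2}{t\omega_k}\Big)\le Cs_K^2H(t/2).
\]
Thus
\begin{gather}\label{eq:hk}
h_k(t)\le C(s_K/s_k)^2H(t/2)\qquad(k_0\le k\le K).
\end{gather}

Let $f_k=\E(f\mid\cG_k)$. By \eqref{eq:deriv}, $f_k$ is $\sqrt{\chi s_k}$-Lipschitz in the variables $\sqrt{c_j}u_j$. Write
\[
f-\E f=(f-f_{k_0})+\sum_{k=k_0}^{K-1}(f_k-f_{k+1})+(f_K-\E f),
\]
and integrate against $\varrho$. For the first term, use Pinsker's inequality conditionally on $\cG_{k_0}$. For the others, use Lemma \ref{lmm:basic}(iii) and the last inequality in \eqref{eq:be}, conditionally on $\cG_{k+1}$ for the $k$th summand. The mean conditional relative entropy for that summand is $H_k-H_{k+1}\le h_{k+1}$. We find
\[
|\E(\varrho f)-\E f|\le\sqrt{2h_{k_0}}+2\sum_{k=k_0}^{K-1}\sqrt{\chi s_kh_{k+1}}+2\sqrt{\chi s_KH}.
\]
By \eqref{eq:hk} and $s_{k_0}\asymp1/\chi$, this is at most $C(\chi s_KH(t/2))^{1/2}$. Finally, $s_K\asymp t^{-\alpha}$.
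\end{proof}

\begin{lemma}\label{lmm:decay}
Let $D=L^2+\mathsf H(\nu|\mu)$ and $\tau=\chi^{1/\alpha}$. Given $T$, for all large $m$,
\[
H(t)\le C\Phi(t),\qquad\Phi(t)=D\big(t^{-\alpha}+(\tau/t)^{1/2}\big),\qquad0<t\le T,
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
We have $H(t)\le H(0)=\mathsf H(\nu|\mu)\le D$. Since $\E_\mu e^{|x|^2/4}\le e^{CL^2}$, the entropy inequality gives $\E_\nu|x|^2\le CD$. The laws of the slow modes given $x$ and given $x'$ have relative entropy $s_k|x-x'|^2/2$. By convexity, $H_k(0)\le Cs_kD$.

By \eqref{eq:diss}, $\dot H\le-c\omega_k(H-H_k)$. Integrating this over $[t/2,t]$ and using Lemma \ref{lmm:exchange}, we obtain for $k\ge k_0$
\begin{gather}\label{eq:boot}
H(t)\le e^{-c\omega_kt/2}H(t/2)+Cs_kD+\tfrac12\chi s_k\omega_k\int_0^tH(s)\,ds.
\end{gather}
Let $B=\sup_{0<t\le T}H(t)/\Phi(t)$, which is finite, and let $\theta,\theta'$ be large constants. For $t\le\theta'\tau$ we have $H(t)\le\sqrt{\theta'}\,\Phi(t)$. For $t>\theta'\tau$, take the first $k$ with $\omega_k\le\theta/t$. If $\theta'$ is large compared with $\theta$, then $k\ge k_0$ and $\omega_k\asymp\theta/t$. Since $\Phi(t/2)\le2\Phi(t)$ and $\int_0^t\Phi\le2t\Phi(t)$, \eqref{eq:boot} yields
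\[
\frac{H(t)}{\Phi(t)}\le2e^{-c\theta}B+C\theta^\alpha+C\theta^{1+\alpha}(\theta')^{-\alpha}B.
\]
Choose $\theta$, and then $\theta'$, so that the total coefficient of $B$ is at most $1/2$. It follows that $B\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noneq}]
For the upper bound we may assume that $t^\alpha$ is a large multiple of $L^{15/8}$, since otherwise there is nothing to prove. By \eqref{eq:chi}, we then have $t\ge1/\omega_{k_0}$ and $\tau\le Ct^{14/15}$. Thus $(\tau/t)^{1/2}\le Ct^{-1/30}\le Ct^{-\alpha}$, and Lemma \ref{lmm:decay} gives $H(t/2)\le CDt^{-\alpha}$. By Lemma \ref{lmm:lyap}, the $x$-marginal of \eqref{eq:lift} is within $C\sqrt{\chi D}\,t^{-\alpha}$ of $\mu$ in total variation. This distance is lower semicontinuous under weak convergence, so Proposition \ref{pro:lift} gives the upper bound.

For the lower bound we compare with a stationary solution in a magnetic field. Fix $t$, let $h=\min\{1/6,\gamma(t)/2\}$, and let $\mu_h\propto e^{h\one\cdot x}\mu$. A sample of $\mu_h$ has the form $x_0'=A\sigma'+h\one+Z$, where $\sigma'$ is a spin configuration and $Z$ is an independent standard Gaussian vector. Put $x_0=2\cdot\one+Z$, which has law $\nu_+$. Every coordinate of $x_0-x_0'$ is at least $2-2\sqrt{\beta_c}-1/6>1/2$. Hence, coordinatewise,
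\[
\psi(s):=\gamma(s)(x_0-x_0')-h\one\ge0\qquad(0<s\le t).
\]
Let $x'$ solve \eqref{eq:fsde} with potential $V-h\one\cdot x$, initial value $x_0'$ and the same noise $G$. By Proposition \ref{pro:lift}, $x'(t)\sim\mu_h$.

The matrix $I-\nabla^2V$ has bounded nonnegative entries. Since $g*\gamma=1$, the difference $w=x-x'$ satisfies
\[
w+g*w=g*(\psi+Qw),
\]
where $Q(s)$ is a matrix with bounded nonnegative entries. Let $r(s)=-\frac d{ds}E_\alpha(-s^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. Then $r\ge0$ and $r+g*r=g$ \cite[Lemma 4]{lll}. So $w=r*(\psi+Qw)$, and Picard iteration gives $w(t)\ge0$.

Let $X=\one\cdot x$, which is symmetric under $\mu$. The comparison gives
\[
d_{\nu_+}(t)\ge\mu_h(X>0)-\frac12=\frac{\E_\mu\sinh(h|X|)}{2\,\E_\mu\cosh(h|X|)}\ge\frac12\E_\mu\tanh(h|X|).
\]
The last step holds because two increasing functions of $|X|$ are positively correlated. By \eqref{eq:chi} and the sub-Gaussian bound in Lemma \ref{lmm:basic}(i), $\E_\mu X^2\ge cL^{15/4}$ and $\E_\mu X^4\le CL^{15/2}$. The Paley--Zygmund inequality gives $\mu(|X|\ge cL^{15/8})\ge c$. Therefore
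\[
d_{\nu_+}(t)\ge c\min\{1,hL^{15/8}\}\ge c\min\{1,L^{15/8}t^{-\alpha}\}. \qedhere
\]
\end{proof}

\subsection{The case of large $\alpha$}

We finally show that Theorem \ref{thm:eq} cannot hold for all $\alpha\in(0,1)$. The proof adapts the Chebyshev polynomial argument of Gosset and Huang \cite{gh}, which was applied to Glauber dynamics in \cite{msw}.

\begin{theorem}\label{thm:large}
In the planar case, for every $\alpha\in(0,1)$,
\[
\rho(t)\ge1-C(1+t)L^{-2}.
\]
Hence $\trel\ge cL^2$ for large $L$, and $\trel\asymp L^{7/(4\alpha)}$ is false when $\alpha>7/8$.
\end{theorem}

\begin{proof}
We may assume that $L$ is large. Take two squares with sides of order $L$, at distance at least $L/8$ from $\mathbb Z^2\setminus\Lambda$, whose mutual distance exceeds an integer $n\asymp L$. Let $\varphi$ and $\psi$ be the sums of the spins in these squares, normalized in $L^2$. By (I3), $\langle\varphi,\psi\rangle\ge c$.

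On functions of $\sigma$, define $T\phi=\E(\E(\phi\mid x)\mid\sigma)$. This operator is self-adjoint and $0\le T\le1$. The function $T\phi$ depends only on the spins within distance one of those on which $\phi$ depends. The spins are independent given $x$, so $\langle T\phi,\psi\rangle=\langle\phi,\psi\rangle$ whenever $\phi$ and $\psi$ depend on disjoint sets of spins. Therefore $\langle T^i\varphi,\psi\rangle=\langle\varphi,\psi\rangle$ for $i\le n$.

Let $p$ be the polynomial of degree $n$ defined by
\[
p(\cos^2\theta)=\frac{\sin((2n+1)\theta)}{(2n+1)\sin\theta}.
\]
Then $p(1)=1$, and $(1-r)p(r)^2\le(2n+1)^{-2}$ on $[0,1]$. So $\phi=p(T)\varphi$ has mean zero, and
\[
\|\phi\|\ge\langle\phi,\psi\rangle\ge c,\qquad\E\var(\phi\mid x)=\langle\phi,(1-T)\phi\rangle\le CL^{-2}.
\]
Let $f=\E(\phi\mid x)$. Then $\|f\|\ge c$. Since $\nabla f=\cov(\phi,A\sigma\mid x)$ and $\cov(\sigma\mid x)\le I$, we also have $\E|\nabla f|^2\le CL^{-2}$.

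Put $F=\E(f\mid\cG_0)$. Given $\cG_0$, the potential of $x$ has Hessian at least $I$. Hence $\cov(x\mid\cG_0)\le I$ and $\|f-F\|^2\le\E|\nabla f|^2$. By \eqref{eq:deriv},
\[
\cE(F)\le s_0\omega_0\,\E|\cov(f,x\mid\cG_0)|^2\le s_0\omega_0\|f-F\|^2\le CL^{-2}.
\]
The claim follows from \eqref{eq:short} and Proposition \ref{pro:lift}.
\end{proof}

\begin{remark}
The crossover picture of \cite{bcg} suggests that $z=\max\{7/(4\alpha),z_1\}$, where $z_1\approx2.17$ is the exponent without memory. This would place the threshold near $\alpha=0.81$. We have not proved this.
\end{remark}

\appendix

\section{Proof of Proposition \ref{pro:lift}}

\begin{proof}
First let $V=0$, and consider one spatial coordinate of $Z=(x,u_1,\dots,u_N)$. It solves
\[
dZ=-\mathsf M\mathsf QZ\,dt+\sqrt{2\mathsf M}\,dW,
\]
where $\mathsf M=\mathrm{diag}(1/\e,\lambda_j/c_j)$, $\mathsf Q=\sum_jc_j(e_j-e_0)(e_j-e_0)^T$, and $e_0,\dots,e_N$ is the standard basis. Write its first component as $x_0+G_N(t)$. The process $G_N$ is centered Gaussian and independent of $x_0$. Its increments are stationary, because the differences $u_j-x$ form an autonomous diffusion started from its invariant law.

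For general $V$, variation of constants shows that the $x$-component of \eqref{eq:lift} satisfies
\begin{gather}\label{eq:volterraN}
x^N=x_0-g_N*\nabla V(x^N)+G_N,\qquad g_N(t)=e_0\cdot e^{-t\mathsf{MQ}}\mathsf Me_0.
\end{gather}
Diagonalizing $\mathsf M^{1/2}\mathsf{QM}^{1/2}$ shows that $g_N$ is positive and nonincreasing. Its Laplace transform is
\[
\hat g_N(p)=\Big(\e p+\sum_j\frac{pc_j}{p+\lambda_j}\Big)^{-1}\longrightarrow p^{-\alpha}=\hat g(p).
\]
By the continuity theorem for Laplace transforms, $\int_0^tg_N\to\int_0^tg$. Monotonicity then gives $g_N\to g$ pointwise, and Scheff\'e's lemma gives convergence in $L^1[0,T]$.

Next we compute the variance of $G_N$. Let $v(t)=e^{-t\mathsf{QM}}e_0$, so that $v(s)\cdot\mathsf Mv(s')=g_N(s+s')$. The Brownian part of $G_N(t)$ has variance $2\int_0^tg_N(2s)\,ds$. The part due to the initial data is $-\big(\int_0^t\mathsf Mv\big)\cdot\mathsf QZ(0)$. Since $\cov(\mathsf QZ(0))=\mathsf Q$, its variance is $-\int_0^t\!\int_0^t\dot g_N(s+s')\,ds\,ds'$. Adding the two, we get
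\[
\E G_N(t)^2=2\int_0^tg_N(s)\,ds\longrightarrow\frac{2t^\alpha}{\Gamma(1+\alpha)}.
\]
If the mesh is at most $1$, then $\hat g_N(p)\le Cp^{-\alpha}$ for all $p\ge\lambda(2)$. For $p\le\lambda_N$ this follows by keeping the terms with $\lambda_j\le p$, and for $p>\lambda_N$ it follows from $\e p\ge\kappa p^\alpha$. Hence $\E G_N(t)^2\le C\hat g_N(1/t)\le Ct^\alpha$ for small $t$. By Kolmogorov's criterion, $G_N\to G$ in law in $C[0,T]$.

We may therefore assume that $G_N\to G$ uniformly almost surely, with $x_0$ independent of these processes. Subtracting \eqref{eq:fsde} from \eqref{eq:volterraN} gives
\[
x^N-x=-g_N*\big(\nabla V(x^N)-\nabla V(x)\big)-(g_N-g)*\nabla V(x)+G_N-G.
\]
Choose $p$ so that $\mathrm{Lip}(\nabla V)\,\hat g_N(p)\le1/2$ for large $N$. In the norm $\sup_{t\le T}e^{-pt}|\cdot|$, the first term on the right is absorbed by the left side, and the other terms tend to zero. So $x^N\to x$ uniformly.

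If $x_0\sim\mu$, then \eqref{eq:lift} starts from $\pi$. Stationarity and reversibility pass to the limit. The correlations converge for bounded continuous $f$, and hence for all $f\in L^2(\mu)$, because every one-time marginal is $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{kubo} R. Kubo. The fluctuation-dissipation theorem. \emph{Rep. Prog. Phys.} 29, 1966.

\bibitem{kx} S. C. Kou and X. S. Xie. Generalized Langevin equation with fractional Gaussian noise: subdiffusion within a single protein molecule. \emph{Phys. Rev. Lett.} 93, 2004.

\bibitem{lll} L. Li, J.-G. Liu and J. Lu. Fractional stochastic differential equations satisfying fluctuation-dissipation theorem. \emph{J. Stat. Phys.} 169, 2017. arXiv:1612.04274.

\bibitem{ll} L. Li and J.-G. Liu. A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows. \emph{SIAM J. Numer. Anal.} 57, 2019.

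\bibitem{ghmn} N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity} 33, 2020.

\bibitem{hmn} D. Herzog, J. Mattingly and H. Nguyen. Gibbsian dynamics and the generalized Langevin equation. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{hh} P. C. Hohenberg and B. I. Halperin. Theory of dynamic critical phenomena. \emph{Rev. Mod. Phys.} 49, 1977.

\bibitem{nb} M. P. Nightingale and H. W. J. Bl\"ote. Dynamic exponent of the two-dimensional Ising model and Monte Carlo computation of the subdominant eigenvalue of the stochastic matrix. \emph{Phys. Rev. Lett.} 76, 1996.

\bibitem{ls} E. Lubetzky and A. Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313, 2012.

\bibitem{msw} R. Masaoka, T. Soejima and H. Watanabe. Rigorous lower bound of the dynamical critical exponent of the Ising model. arXiv:2502.09908, 2025.

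\bibitem{bd} R. Bauerschmidt and B. Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{bcg} J. Bonart, L. F. Cugliandolo and A. Gambassi. Critical Langevin dynamics of the $O(N)$ Ginzburg--Landau model with correlated noise. \emph{J. Stat. Mech.}, 2012. arXiv:1109.4107.

\bibitem{eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem{ce} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{Proc. FOCS}, 2022.

\bibitem{bbd} R. Bauerschmidt, T. Bodineau and B. Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. \emph{Probab. Surv.} 21, 2024.

\bibitem{dss} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.

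\bibitem{grimmett} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{dhn} H. Duminil-Copin, C. Hongler and P. Nolin. Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} 64, 2011. arXiv:0912.4253.

\bibitem{chi} D. Chelkak, C. Hongler and K. Izyurov. Conformal invariance of spin correlations in the planar Ising model. \emph{Ann. of Math.} 181, 2015.

\bibitem{aizenman} M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86, 1982.

\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{gh} D. Gosset and Y. Huang. Correlation length versus gap in frustration-free systems. \emph{Phys. Rev. Lett.} 116, 2016.

\end{thebibliography}
\end{document}
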